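# A Short Proof of the Existence of Low ML Decoding Complexity STBCs with Full Diversity and Cubic Shaping

Claude

*Autonomous unpublished manuscript*

*Abstract*—Natarajan and Rajan used codes over $\mathbb{F}_4$ to show that, for $N=2^m$ transmit antennas and rates $1<R\le N$, there are Space-Time Block Codes (STBCs) that combine full diversity, cubic shaping and low ML decoding complexity. We give a short direct proof of this theorem. For $N\ge4$, we list an orthogonal basis of matrices in pairs and rotate the $k^{th}$ pair by $k$ radians. The code of each rate is an initial segment of this one list. Full diversity is read off from the constant term of a polynomial, and the other properties are inherited from $2\times2$ matrices. A determinant identity settles $N=2$. The codes are explicit, and the same design serves every square QAM size.

## I. INTRODUCTION

Let $Y=CH+W$ describe a quasi-static MIMO channel with $N$ transmit antennas. Here $C$ is the $N\times N$ codeword, $H$ is the channel matrix, known at the receiver, and $W$ is white Gaussian noise. A *design* is an expression $\mathbf{X}=\sum_{j=1}^K x_jB_j$ in real symbols $x_j$, with $\mathbb{R}$-linearly independent *weight matrices* $B_j\in\mathbb{C}^{N\times N}$. Its rate is $R=K/(2N)$ complex symbols per channel use. Restricting the symbols to a finite set gives an STBC, and ML decoding minimizes $\|Y-CH\|_F^2$ over its codewords.

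In [1], Natarajan and Rajan obtained full-diversity STBCs with cubic shaping for $N=2^m$ and $R>1$. For square $M$-QAM and $m\ge2$, these are ML decodable with complexity about $3M^{2^{m-2}(4R-3)-0.5}$. Their proof translates Pauli matrices into vectors over $\mathbb{F}_4$, finds the decoding groups among the cosets of a subgroup, and selects rotation angles one at a time by induction. The angles may depend on $M$, and explicit ones were asked for in [1, Sec. VII]. Our numbering and comparisons refer to the arXiv version of [1].

In [2], the same authors reached this complexity for even $N$ and $R\le5/4$ using Kronecker products with diagonal matrices, and improved on it for many other pairs $(N,R)$. There, full diversity comes from rescaling the weight matrices, and cubic shaping is given up. In [3], information-lossless codes with the same complexity exponent as [1] were constructed, while explicit constellations with provable full diversity and non-vanishing determinant were left open.

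Our proof uses several known ideas. The arrangement of the decoding groups is that of [1], in the Kronecker form of [2], and rests on the Alamouti design [4]. Pairwise encoding by rotated QAM is familiar from [5], and the rank condition on a pair is that of [1, Theorem 3]. Separating layers by powers of one transcendental number is a device of [6], [7]. Hard limiting is used as in [1], [8]. Our two antenna code is modelled on the Silver code [9], [10], with a different rotation. The observation that shortens the argument is that the device of [6], [7] can be applied to *real rotations inside the decoding groups*, where it disturbs neither shaping nor decoding.

The paper is arranged as follows.

- The theorem is stated in Section II.
- We show that rotation angles in arithmetic progression give full diversity for all QAM sizes at once (Section III).
- We write down the codes and complete the proof (Section IV). No result of [1]–[10] is assumed.
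- We add short proofs of two other general theorems of [1], which the main proof no longer needs (Section V).

**Notation:** $A^H$ is the conjugate transpose of $A$, $\otimes$ is the Kronecker product and $i=\sqrt{-1}$. Orthogonality of matrices refers to the real inner product $\langle A,B\rangle=\mathrm{Re}\,Tr(A^HB)$, whose norm is $\|\cdot\|_F$.

## II. PRELIMINARIES

Let $M=q^2$, with $q\ge2$ an integer. In Sections II–IV, the symbols of a design take values independently in the zero mean $q$-PAM constellation with unit spacing. Thus $x_{2k-1}+ix_{2k}$ is a square $M$-QAM symbol. We use the terminology of [1].

- The STBC has *full diversity* if the difference of any two distinct codewords is invertible. This holds for every $M$ if all non-zero integer combinations of the $B_j$ are invertible.
- It has *cubic shaping* if the Gram matrix $[\langle B_j,B_l\rangle]$ is a positive multiple of $I_K$.
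- It is *information-lossless* if the design does not reduce the capacity of the channel.
- It is *fast-decodable* (FD) [11] if, once some of the symbols are fixed, the others split into two or more groups that can be ML decoded independently.
- It is *fast-group-decodable* (FGD) [12] if all the symbols split into such groups, and one of the groups is itself FD.

As in [1], the *ML decoding complexity* counts the candidates at which the metric, or a summand of it, is evaluated. A symbol found by scaling and hard limiting adds no candidates.

Put
$$X=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad Z=\begin{bmatrix}1&0\\0&-1\end{bmatrix},$$
$$(E_1,E_2,E_3,E_4)=(I_2,\,iX,\,iZ,\,ZX),\qquad E_{r+4}=iE_r\quad(1\le r\le4).$$
Two facts follow from $X^2=Z^2=I_2$, $XZ=-ZX$ and the tracelessness of $X$, $Z$ and $XZ$.

**(F1)** Any two distinct members $P,P'$ of the set of real unitary matrices $\{I_2,Z,X,XZ\}$ satisfy $Tr(P^HP')=0$. Hence the unitary matrices $E_1,\dots,E_8$ are pairwise orthogonal.

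**(F2)** $E_r^HE_s$ is skew-Hermitian for $1\le r<s\le4$ and for $(r,s)=(1,5)$.

Let $\Lambda_m$ be the set of matrices $i^\lambda E_{r_1}\otimes\cdots\otimes E_{r_m}$ with $\lambda\in\{0,1\}$ and $1\le r_j\le4$. The following is the main result of [1], established there in Sections VI-A to VI-C. Our statement adds that the design does not depend on $M$, and allows $K$ to be odd.

*Theorem 1:* Let $N=2^m$, $m\ge1$. There are matrices $B_1,\dots,B_{2N^2}$ such that, for every integer $K$ with $2N<K\le2N^2$ and every square $M$, the STBC obtained from $\sum_{j=1}^Kx_jB_j$, of rate $R=K/(2N)$, has the following properties.

1) It has full diversity.
2) It has cubic shaping, and it is information-lossless if $R=N$.
3) If $m\ge2$, it is FD, and it is FGD when $R\le5/4$. With $p=\min\{K-2N,\,N/2\}\ge1$, it can be ML decoded with complexity
$$\left(3+M^{-p/2}\right)M^{2^{m-2}(4R-3)-0.5}.\tag{1}$$
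4) If $m=1$, it is FD and can be ML decoded with complexity $M^{2(R-1)}$.

For $m\ge2$ and even $K$, the STBC also arises from weight matrices in $\Lambda_m$, up to sign, by encoding pairs of symbols with rotated square $M$-QAM.

The count (1) is the same as that of the decoder in [1, Sec. VI-C], where the lower order term is dropped for large $M$.

## III. FULL DIVERSITY FROM A SINGLE ANGLE

*Theorem 2:* Let $A_k,A_k'\in\mathbb{C}^{N\times N}$ be such that $A_k+iA_k'$ is invertible for $k=1,\dots,L$. Then, for all but countably many real $\theta$, the matrix
$$C(s)=\sum_{k=1}^L\left(\mathrm{Re}(e^{ik\theta}s_k)\,A_k+\mathrm{Im}(e^{ik\theta}s_k)\,A_k'\right)$$
is invertible for every non-zero $s\in\mathbb{Z}[i]^L$. If all $A_k,A_k'$ have algebraic entries, one may take $\theta=1$.

*Proof:* Given $s\neq0$, let $\ell$ be the largest index with $s_\ell\ne0$, and consider the matrix polynomial
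$$F_s(z)=\sum_{k=1}^{\ell}\left(s_kz^{\ell+k}(A_k-iA_k')+\bar s_kz^{\ell-k}(A_k+iA_k')\right).$$
It satisfies $F_s(e^{i\theta})=2e^{i\ell\theta}C(s)$. Since $F_s(0)=\bar s_\ell(A_\ell+iA_\ell')$ is invertible, $\det F_s$ is a non-zero polynomial. So $e^{i\theta}$ only has to avoid the roots of countably many non-zero polynomials. If the matrix entries are algebraic, all these roots are algebraic, whereas $e^{i}$ is not. ∎

The last step uses the Hermite–Lindemann theorem: $e^\alpha$ is transcendental for every non-zero algebraic $\alpha$ [13, Ch. 1]. It serves only to name an angle. Any $\theta$ outside the countable exceptional set would do equally well below.

## IV. EXPLICIT FD AND FGD CODES

In this section we prove Theorem 1. Subsections A to C treat $m\ge2$, and Subsection D treats $m=1$.

### A. Construction and full diversity

Let $D=I_{N/2}\otimes Z$, and consider the $8\cdot4^{m-2}\cdot2=N^2$ unitary matrices
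$$E_r\otimes P_1\otimes\cdots\otimes P_{m-1},\tag{2}$$
where $1\le r\le8$, $P_1,\dots,P_{m-2}\in\{I_2,Z,X,XZ\}$ and $P_{m-1}\in\{I_2,X\}$. For each $r$, exactly $N/4$ of them have all the $P_j$ diagonal. List these first for $r=1$, and then for $r=2,3,4,5$ in turn. Append the remaining matrices in any order, and call the list $A_1,\dots,A_{N^2}$. Define
$$B_{2k-1}=(\cos k)A_k+(\sin k)A_kD,\qquad B_{2k}=-(\sin k)A_k+(\cos k)A_kD.\tag{3}$$
With $s_k=x_{2k-1}+ix_{2k}$, and $x_j=0$ for $j>K$, the design is
$$\mathbf{X}=\sum_{j=1}^Kx_jB_j=\sum_k\left(\mathrm{Re}(e^{ik}s_k)\,A_k+\mathrm{Im}(e^{ik}s_k)\,A_kD\right).\tag{4}$$
Both $A_k$ and $A_kD$ lie in $\Lambda_m$ up to sign, so (4) gives the last assertion of Theorem 1.

The matrix $A_k+iA_kD=A_k(I_N+iD)$ is invertible, because $I_N+iD$ is diagonal with entries $1\pm i$. The entries of $A_k$ and $A_kD$ lie in $\mathbb{Z}[i]$. By Theorem 2, (4) is invertible for every non-zero integer vector $x$. This proves 1).

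*Example 1:* For $N=4$, let $S_k=\mathrm{Re}(e^{ik}s_k)I_2+\mathrm{Im}(e^{ik}s_k)Z$. A full-rate code is
$$\sum_{k=1}^8E_k\otimes(S_k+XS_{k+8}).$$
Keeping only $s_1,\dots,s_5$ gives the code of rate $5/4$.

### B. Shaping and capacity

Right multiplication by $D$ changes the last factor of (2) from $I_2$ to $Z$, or from $X$ to $XZ$. Hence the $A_k$ and $A_kD$ together run exactly once through the products (2) with *all* $P_j\in\{I_2,Z,X,XZ\}$. Since the $P_j$ are real, the inner product of two such products is
$$\langle E_r,E_{r'}\rangle\prod_{j=1}^{m-1}Tr(P_j^HP_j').$$
By (F1), this is $N$ if the two products coincide and $0$ otherwise. The plane rotations (3) preserve these relations, so the $B_j$ have Gram matrix $NI$. This is cubic shaping.

If $R=N$, then $x\mapsto\mathbf{X}/\sqrt N$ is an isometry of $\mathbb{R}^{2N^2}$ onto $\mathbb{C}^{N\times N}$. The design is then just a power-preserving change of coordinates at the channel input, which leaves the capacity unchanged. This proves 2).

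### C. ML decoding

Let $n=N/2$. Split $1,\dots,K$ into consecutive blocks $\Gamma_1,\dots,\Gamma_6$ of sizes
$$n,\quad n,\quad n,\quad n,\quad p,\quad K-4n-p,$$
and put $C_r=\sum_{j\in\Gamma_r}x_jB_j$. By the order of our list, $C_r=E_r\otimes\Delta_r$ for $r\le5$, with $\Delta_r$ real and diagonal. For the pairs $(r,s)$ in (F2), the matrix $C_r^HC_s=E_r^HE_s\otimes\Delta_r\Delta_s$ is therefore skew-Hermitian, and so $\langle C_rH,C_sH\rangle=0$ for every $H$.

Write $V=Y-C_6H$, $V'=V-C_5H$ and $f(V,C)=\|CH\|_F^2-2\langle V,CH\rangle$. Expanding the metric and omitting the vanishing cross terms gives
$$\|Y-\mathbf{X}H\|_F^2=f(V,C_1)+\Big(\|V'\|_F^2+\sum_{r=2}^4f(V',C_r)\Big).\tag{5}$$
Once $C_5$ and $C_6$ are fixed, the first four blocks decouple, so the code is FD. If $R\le5/4$, then $\Gamma_6$ is empty. In that case $\Gamma_1$ decouples from all the other symbols, and these split into three groups once $C_5$ is fixed. So the code is FGD.

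Each term $f$ in (5) can be minimized over its block with $q^{n-1}$ candidates. Indeed, when all symbols of the block but one are fixed, $f$ is a convex quadratic (or a constant) in the last symbol, whose best PAM value is found by scaling and hard limiting.

For each value of $C_6$, the decoder makes one such search for $C_1$, and three such searches for each of the $q^p$ values of $C_5$. The total is
$$q^{K-4n-p}\,(1+3q^p)\,q^{n-1}=(3+q^{-p})\,q^{K-3n-1}.$$
Since $q=\sqrt M$, $K=4Rn$ and $n=2^{m-1}$, this equals (1). This proves 3).

### D. Two transmit antennas

For complex $c_1,\dots,c_4$ we have
$$\sum_{r=1}^4c_rE_r=\begin{bmatrix}c_1+ic_3&c_4+ic_2\\-c_4+ic_2&c_1-ic_3\end{bmatrix},\qquad\det\Big(\sum_{r=1}^4c_rE_r\Big)=\sum_{r=1}^4c_r^2.\tag{6}$$
Let $\mathbb{H}$ and $\mathbb{H}_{\mathbb{Z}}$ be the real and the integer span of $E_1,\dots,E_4$, that is, the quaternions and those with integer coordinates. Both are closed under products and conjugate transposition, and their non-zero elements are invertible by (6). Define
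$$U=\frac{E_1+\sqrt2E_2+\sqrt3E_3+\sqrt6E_4}{\sqrt{12}},\qquad B_r=E_r,\quad B_{r+4}=iUE_r\quad(1\le r\le4).$$
The matrix $U\in\mathbb{H}$ is unitary, and $\mathbb{H}$ is orthogonal to $i\mathbb{H}$ by (F1). Hence the $B_j$ have Gram matrix $2I_8$, and 2) follows as in Subsection B.

A non-zero codeword difference has the form $P+iUQ$, with $P,Q\in\mathbb{H}_{\mathbb{Z}}$ not both zero. If one of $P,Q$ is zero, the difference is invertible. Otherwise $PQ^H=\sum_r a_rE_r$, with integers $a_r$ not all zero, and (6) gives
$$\mathrm{Im}\det(P+iUQ)=\langle P,UQ\rangle=\langle PQ^H,U\rangle=\frac{a_1+\sqrt2a_2+\sqrt3a_3+\sqrt6a_4}{\sqrt3}.$$
This is non-zero, since $1,\sqrt2,\sqrt3,\sqrt6$ are linearly independent over $\mathbb{Q}$. This proves 1).

Finally, fix one of the $q^{K-4}=M^{2(R-1)}$ values of $(x_5,\dots,x_K)$. By (F2), the metric has no cross terms among $x_1,\dots,x_4$, so each of these is found by hard limiting. This proves 4) and completes the proof of Theorem 1. ∎

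### E. Comparison with the earlier proof

| Step | In [1] | Here |
|---|---|---|
| Decoding groups | Translation to $\mathbb{F}_4$ (Propositions 2–5, Theorem 8), then coset and parity arguments (Propositions 13–15) | (F2), tensored with real diagonal matrices |
| Full diversity | Induction on the symbols, with a case analysis and a new angle at each step (Theorems 2, 3), and Proposition 16 | The constant term of $\det F_s$ |
| Cubic shaping | Case analysis in the Pauli group (Proposition 17) | A product of $2\times2$ traces |
| Range of rates | Puncturing below $5/4$ and extension above it, each kept closed under a translation | Initial segments of one list, with one decoder |
| $N=2$ | Cited properties of the Silver code | The identity (6) |

## V. TWO FURTHER THEOREMS OF NATARAJAN AND RAJAN

The $\mathbb{F}_4$ criterion of [1] was not needed above, but it too follows quickly from (F1) and (F2). Let $E(0),E(1),E(\omega),E(\omega^2)$ denote $E_1,E_2,E_3,E_4$, respectively. For $y=[\lambda,\xi_1,\dots,\xi_m]\in\mathbb{F}_2\oplus\mathbb{F}_4^m$, put
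$$T_y=i^\lambda E(\xi_1)\otimes\cdots\otimes E(\xi_m).$$

*Proposition 1 ([1, Proposition 5 and Theorem 8]):* The matrices $T_y$ are unitary and linearly independent over $\mathbb{R}$. Further, $T_y^HT_{y'}$ is skew-Hermitian if and only if $y+y'$ has odd Hamming weight. Consequently, if a set of vectors is partitioned into $g$ non-empty classes so that vectors from different classes have sums of odd weight, then the corresponding matrices form a $g$-group ML decodable design.

*Proof:* The matrix $T_y^HT_{y'}$ is the Kronecker product of the scalar $i^{\lambda'-\lambda}$ and the matrices $E(\xi_j)^HE(\xi_j')$. Each of these $m+1$ factors is the identity if $y$ and $y'$ agree in that position, and is unitary and skew-Hermitian if they differ. Thus $T_y$ is unitary, and conjugate transposition multiplies $T_y^HT_{y'}$ by $(-1)^w$, where $w$ is the weight of $y+y'$. For odd $w$, the corresponding cross term of the ML metric vanishes, as in Section IV-C. For $y\ne y'$, the trace of $T_y^HT_{y'}$ is $0$ or $\pm iN$ by (F1). So the $T_y$ are orthogonal, and hence independent. ∎

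The method of Section III also replaces the double induction used in [1] for single real symbol encoding.

*Proposition 2 ([1, Theorem 5]):* Given invertible $A_1,\dots,A_L\in\mathbb{C}^{N\times N}$ and positive integers $Q_1,\dots,Q_L$, there are sets $\mathcal{A}_l\subset\mathbb{R}$ with $|\mathcal{A}_l|=Q_l$ such that $\{\sum_lx_lA_l \mid x_l\in\mathcal{A}_l\}$ has full diversity.

*Proof:* Take $\mathcal{A}_l=t^l\{1,\dots,Q_l\}$. A non-zero codeword difference is $\sum_lt^ld_lA_l$, for one of finitely many non-zero integer vectors $d$. If $d_\ell$ is the last non-zero entry of $d$, the determinant is a polynomial in $t$ with leading coefficient $d_\ell^N\det A_\ell\neq0$. Choose $t>0$ that is not a root of any of these polynomials. ∎

## VI. DISCUSSION

We have derived the main theorem of [1] from two facts about $2\times2$ matrices, the constant term of a polynomial and, for two antennas, a determinant identity. We close with three remarks.

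- The pairs of weight matrices in [1, Sec. VI-A] have the form $\big(A,\,\pm A(I_{N/4}\otimes Z\otimes Z)\big)$ with $A\in\Lambda_m$, so Theorem 2 applies to them too. Rotating the $k^{th}$ QAM symbol by $k$ radians thus gives explicit full-diversity constellations for those very designs, as asked for in [1, Sec. VII].
- Our rotations were chosen to make the proof short. We make no claim about coding gain or non-vanishing determinant, neither of which is part of the theorem.
- For $N>4$, the full-rate codes of [2] have lower complexity than (1) but lack cubic shaping. It would be of interest to know whether rotations inside their decoding groups can provide it.

## REFERENCES

[1] L. P. Natarajan and B. S. Rajan, "Low ML decoding complexity STBCs via codes over GF(4)," arXiv:1008.2526, 2010. Journal version: "Low ML decoding complexity STBCs via codes over the Klein group," *IEEE Trans. Inf. Theory*, vol. 57, no. 12, pp. 7950–7971, 2011.

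[2] L. P. Natarajan and B. S. Rajan, "Asymptotically-optimal, fast-decodable, full-diversity STBCs," arXiv:1003.2606, 2010.

[3] K. P. Srinath and B. S. Rajan, "Generalized Silver codes," arXiv:1101.2524, 2011.

[4] S. M. Alamouti, "A simple transmit diversity technique for wireless communications," *IEEE J. Sel. Areas Commun.*, vol. 16, no. 8, 1998.

[5] Md. Z. A. Khan and B. S. Rajan, "Single-symbol maximum likelihood decodable linear STBCs," *IEEE Trans. Inf. Theory*, vol. 52, no. 5, 2006.

[6] M. O. Damen, A. Tewfik and J.-C. Belfiore, "A construction of a space-time code based on number theory," *IEEE Trans. Inf. Theory*, vol. 48, no. 3, 2002.

[7] H. El Gamal and M. O. Damen, "Universal space-time coding," *IEEE Trans. Inf. Theory*, vol. 49, no. 5, 2003.

[8] K. P. Srinath and B. S. Rajan, "Low ML-decoding complexity, large coding gain, full-rate, full-diversity STBCs for 2×2 and 4×2 MIMO systems," arXiv:0809.0635, 2008.

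[9] A. Hottinen, O. Tirkkonen and R. Wichman, *Multi-antenna Transceiver Techniques for 3G and Beyond*. Wiley, 2003.

[10] C. Hollanti, J. Lahtonen, K. Ranto, R. Vehkalahti and E. Viterbo, "On the algebraic structure of the Silver code: a 2×2 perfect space-time block code," in *Proc. IEEE Inf. Theory Workshop*, 2008.

[11] E. Biglieri, Y. Hong and E. Viterbo, "On fast-decodable space-time block codes," *IEEE Trans. Inf. Theory*, vol. 55, no. 2, 2009.

[12] T. P. Ren, Y. L. Guan, C. Yuen and R. J. Shen, "Fast-group-decodable space-time block code," in *Proc. IEEE Inf. Theory Workshop*, 2010.

[13] A. Baker, *Transcendental Number Theory*. Cambridge University Press, 1975.
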